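\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xb}{\bm x^{\mathrm{BiCG}}_m}
\newcommand{\xs}{\bm x^{\mathrm{CGS}}_m}

\title{Bounding the Error of CGS and BiCG with a Random Shadow Vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The biconjugate gradient method (BiCG) and the conjugate gradient squared method (CGS) solve non-Hermitian linear systems with short recurrences, but have lacked an a priori convergence theory. We prove that unmodified CGS with a Gaussian shadow vector converges for every matrix whose numerical range excludes the origin, at the best geometric rate that the numerical range can guarantee for a Krylov subspace method. The estimate involves neither the dimension nor the eigenvectors of the matrix. We show that the same statement is false for BiCG, and false for both methods if the numerical range is replaced by a non-convex set. For diagonalizable matrices, we prove that both methods satisfy the eigenvalue bound of GMRES up to a polynomial factor that is again independent of the dimension.
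\end{abstract}

\maketitle

\section{Introduction}

A large non-Hermitian linear system $A\bm x=\bm b$, with $A\in\mathbb C^{n\times n}$, is usually solved by choosing an approximation from the Krylov subspace
\[\mathcal K_m(A,\bm b)=\mathrm{span}\{\bm b,A\bm b,\ldots,A^{m-1}\bm b\}.\]
GMRES \cite{gmres} finds the approximation of smallest residual, at the price of storing and orthogonalizing $m$ vectors. Lanczos-type methods, such as BiCG \cite{fletcher,lanczos}, CGS \cite{cgs}, and their smoothed versions QMR \cite{qmr} and TFQMR \cite{tfqmr}, store only a fixed number of vectors. They use a second starting vector $\bm c$, called the shadow vector, and the polynomial $\phi_m$ of degree at most $m$ defined by
\begin{equation}\label{eqn:bicg}
\phi_m(0)=1,\qquad \bm c^*A^j\phi_m(A)\bm b=0\quad\text{for } j=0,\ldots,m-1.
\end{equation}
With initial guess zero, the errors after $m$ steps are
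\[\bm x-\xb=\phi_m(A)\bm x\qquad\text{and}\qquad \bm x-\xs=\phi_m(A)^2\bm x.\]
A step of CGS takes two products with $A$ and none with $A^*$. See \cite{gutknecht} for the recurrences and their history. Our subject is the size of these two errors, in exact arithmetic.

The convergence of GMRES is normally described through the quantity
\[E_m(\Omega)=\min\Big\{\max_{z\in\Omega}|\psi(z)|\;\Big|\;\deg\psi\le m,\ \psi(0)=1\Big\}.\]
There are three standard bounds \cite{embree}. The relative residual is at most $\kappa(V)E_m(\Lambda(A))$, where $\Lambda(A)$ is the spectrum and $\kappa(V)$ is the condition number of an eigenbasis. It is at most an absolute constant times $E_m(W(A))$, where $W(A)=\{\bm v^*A\bm v \mid \|\bm v\|=1\}$ is the numerical range \cite{crouzeix}. A third bound uses a pseudospectrum in place of $W(A)$. Polynomial estimates of this kind also determine how many products with $A$ are needed to solve a normal system with eigenvalues in a given annular sector \cite{angle}.

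Whether Lanczos-type methods satisfy anything comparable is an old question. Faber and Manteuffel showed that short recurrences of conjugate gradient type can be exactly optimal only for very special matrices \cite{faber}, and Greenbaum devotes a chapter to asking whether they can be nearly optimal \cite[Chapter 6]{greenbaum}. Bounds are known for QMR \cite{qmr} and for BiCG \cite{bank,tong}, but they contain an inf-sup constant or a condition number produced by the run itself, so they do not predict convergence from properties of $A$. Some such quantity is unavoidable for an arbitrary $\bm c$. Indeed, essentially any three-term recurrence run for up to $n/2$ steps arises from some shadow vector \cite{left}. Even the usual choice $\bm c=\bm b$ fails on easy problems. If $S$ is the cyclic shift of order $n\ge4$, $A=I-\frac12S$, and $\bm b=\bm c=\bm e_1$, then $\bm c^*A^j\bm b=1$ for $j\le3$, and the equations for $\phi_2$ are singular. Joubert proved that a random shadow vector avoids exact breakdown \cite{joubert}, and Sonneveld modeled the related method IDR($s$), for a large number $s$ of shadow vectors, by a fully random test space \cite{idr}. Neither result gives a rate for BiCG or CGS.

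Chen and Urschel \cite{chen} showed that a random Krylov subspace estimates the numerical range of a normal matrix at a rate that does not depend on eigenvalue gaps. They state the question as a polynomial problem, remove the fine structure of the spectrum through anti-concentration of the random vector, reduce to a half plane by convexity, and finish with a polynomial adapted to the half disk. We also use anti-concentration of a random vector, and their half-disk polynomial gives us an explicit rate (Proposition \ref{prop:halfdisk}). However, their quantity is a minimum over polynomials, so any test polynomial bounds it, whereas $\phi_m$ minimizes nothing. We show that randomness supplies a substitute for the missing minimum property.

\subsection{Our Contributions} We determine which of the three standard GMRES bounds hold for CGS and for BiCG when $\bm c$ is a real or complex Gaussian vector. Neither the algorithms nor the matrix are modified. The upper bounds hold for every $\bm b$ with probability $1-\delta$, and none of them involves $n$. We know of no earlier published a priori rate for either method on general non-Hermitian matrices.
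\begin{enumerate}
\item {\bf The Numerical Range.} For every matrix with $0\notin W(A)$, the relative error of CGS is at most $E_m(W(A))^2$ times a polynomial in $m$, $1/\delta$, and $1/\mu$, where $\mu=d(0,W(A))/\|A\|$ (Theorem \ref{thm:main}). This is our main result, and its geometric rate is optimal (Remark \ref{rem:optimal}). In particular, CGS and TFQMR reach accuracy $\epsilon$ in order $\mu^{-1}\ln\frac{2}{\mu\epsilon\delta}$ steps (Corollary \ref{cor:steps}). BiCG satisfies no such bound: its error can be exponentially large at a step where that of CGS is exponentially small (Theorem \ref{thm:bicg_lower}).
\item {\bf Pseudospectra.} Theorem \ref{thm:main} applies equally to the convex hull of a pseudospectrum. Convexity cannot be dropped. There are uniformly well-conditioned matrices for which the pseudospectral bound decays geometrically while the errors of both methods are exponentially large (Theorem \ref{thm:convex_lower}).
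\item {\bf Eigenvalues.} For diagonalizable $A$, the relative errors of BiCG and CGS are at most $M\kappa^2(V)E_m(\Lambda(A))$ and $M^2\kappa^2(V)E_m(\Lambda(A))^2$, where $M=500(m/\delta)^{3/2}$ (Theorem \ref{thm:diag}). The power of $\kappa(V)$ is sharp (Example \ref{ex:kappa}).
\end{enumerate}
These results compare the methods with the bounds for GMRES, rather than with a run of GMRES on the same right-hand side. They do not cover BiCGSTAB \cite{bicgstab}, and we have not optimized the polynomial factors.

Section \ref{sec:tech} contains the notation, an outline of the argument, and the tools. Section \ref{sec:general} proves the upper and lower bounds for arbitrary matrices, and Section \ref{sec:diag} treats diagonalizable matrices.

\section{Technical Tools: Moments, Polynomials, and Probability}\label{sec:tech}

In this section we express the error of CGS as a gradient, and then prove the polynomial and probabilistic estimates that are used to bound it.

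\subsection{Notation}
Throughout, $A$ is invertible, $\bm b\ne0$, and $\bm x=A^{-1}\bm b$. Let $\mathcal P_m$ be the set of complex polynomials of degree at most $m$, and let $\mathcal Q_m=\{\psi\in\mathcal P_m\mid\psi(0)=1\}$. We write $\|\cdot\|$ for the vector and matrix $2$-norm, $d(z,\Omega)$ for the distance from a point to a set, and $R(z)=(zI-A)^{-1}$ for the resolvent. A \emph{Gaussian vector} has independent standard normal entries, either all real or all complex, with $\E|c_j|^2=1$. The shadow vector $\bm c$ is always Gaussian, and $A$ and $\bm b$ are fixed. In both cases, $\E|\bm c^*\bm v|^2=\|\bm v\|^2$ for every $\bm v\in\mathbb C^n$.

Let $\nu=\dim\mathcal K_n(A,\bm b)$. Both methods reach the exact solution at step $\nu$ if they do not break down. We take the errors to be zero from then on, and so assume $1\le m<\nu$ in all proofs. Finally, let
\[L(f)=\bm c^*f(A)\bm x,\qquad \Delta_k^{(s)}=\det\big[L(z^{j+l+s})\big]_{j,l=0}^{k-1},\qquad \sigma_m=L(\phi_m).\]
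In this notation, Equation \ref{eqn:bicg} says that $\phi_m\in\mathcal Q_m$ and $L(z^j\phi_m)=0$ for $j=1,\ldots,m$. It has a unique solution when $\Delta_m^{(2)}\ne0$.

\subsection{Main Ideas and the Error as a Gradient}
The argument compares the vector $\phi_m(A)^2\bm x$ with the scalar $\sigma_m$ in two directions. We show below that the vector is the gradient of the scalar with respect to the shadow vector. Since $\sigma_m$ is a ratio of polynomials of degrees $m+1$ and $m$, it is rarely much smaller than its gradient (Subsection \ref{sub:prob}). In the other direction, $\sigma_m=L(\psi\phi_m)$ for every test polynomial $\psi\in\mathcal Q_m$. This will bound $|\sigma_m|$ by the size of $\psi$ times the \emph{square root} of $\|\phi_m(A)^2\bm x\|$, and the two inequalities together bound the error. For a normal matrix, the square root comes from the inequality $\|\phi_m(A)\bm x\|^2\le\|\bm x\|\|\phi_m(A)^2\bm x\|$. For a general matrix this is false, and we replace it by an inequality on a line that separates a point from the spectrum (Lemma \ref{lm:reflect}). That is where convexity enters.

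The recurrences run to termination when $\Delta_k^{(1)}$ and $\Delta_k^{(2)}$ are nonzero for all $k\le\nu$ \cite{gutknecht}. This holds almost surely, by the following form of Joubert's observation \cite{joubert}.

\begin{proposition}\label{prop:hankel}
With probability one, $\Delta_k^{(s)}\neq0$ for all $1\le k\le\nu$ and $s\ge0$.
\end{proposition}

\begin{proof}
The determinant is a homogeneous polynomial of degree $k$ in $\bm w=\overline{\bm c}$, so it suffices to find one $\bm w\in\mathbb C^n$ at which it is nonzero. The minimal polynomial of the vector $A^s\bm x$ has degree $\nu$. Let $q$ be a monic divisor of degree $k$. The coefficient of $z^{k-1}$ in the remainder of $f$ modulo $q$ is a linear function of $f(A)A^s\bm x$, and so equals $\bm w^Tf(A)A^s\bm x$ for some $\bm w$. For this $\bm w$, the matrix has ones on its anti-diagonal and zeros above it.
\end{proof}

The first two identities below are classical (see \cite{gutknecht,strakos}).

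\begin{proposition}\label{prop:gradient}
With probability one,
\[\sigma_m=L(\psi\phi_m)\ \text{ for all }\psi\in\mathcal Q_m,\qquad \sigma_m=\Delta_{m+1}^{(0)}/\Delta_m^{(2)},\qquad \nabla\sigma_m=\phi_m(A)^2\bm x,\]
where $\sigma_m$ is differentiated as a rational function of $\bm w=\overline{\bm c}$.
\end{proposition}

\begin{proof}
The first identity holds because $\psi-1\in z\mathcal P_{m-1}$. The determinant $\Delta_{m+1}^{(0)}$ is that of the bilinear form $L(fg)$ in the basis $1,z,\ldots,z^m$. Replacing $1$ by $\phi_m$ preserves it and makes the matrix block diagonal, with blocks of determinant $L(\phi_m^2)=\sigma_m$ and $\Delta_m^{(2)}$. Finally, the derivative of $\sigma_m=\bm w^T\phi_m(A)^2\bm x$ in a direction $\bm v$ is $\bm v^T\phi_m(A)^2\bm x+2L(\phi_m\dot\phi_m)$, where $\dot\phi_m$ is the derivative of $\phi_m$ in that direction. Since $\phi_m(0)=1$ for all $\bm w$, we have $\dot\phi_m\in z\mathcal P_{m-1}$, and the second term vanishes.
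\end{proof}

\subsection{Polynomials on Convex Sets}
We need to know how quickly a polynomial can grow just outside a convex set.

\begin{proposition}\label{prop:growth}
Let $\Omega\subset\mathbb C$ be compact and convex with diameter $D>0$, $\psi\in\mathcal P_m$, and $d(z,\Omega)\le D/(8m^2)$. Then $|\psi(z)|\le e\max_\Omega|\psi|$.
\end{proposition}

\begin{proof}
The point of $\Omega$ nearest to $z$ is an endpoint of a segment in $\Omega$ of length at least $D/2$. Map this segment affinely onto $[-1,1]$, with that endpoint going to $1$. Then $z$ goes to a point $u$ with $|u-1|\le1/(2m^2)$. Bernstein's inequality states that $|p(u)|\le e^{ms}\max_{[-1,1]}|p|$ for $p\in\mathcal P_m$, where $s\ge0$ and $2\cosh s=|u-1|+|u+1|$. Here $2+s^2\le2\cosh s\le2+m^{-2}$, and so $ms\le1$.
\end{proof}

For an explicit rate, we use the limiting case of the quadratic map of the half disk introduced by Chen and Urschel \cite[Section 2.4]{chen}.

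\begin{proposition}\label{prop:halfdisk}
Let $0<\mu\le1$, and let $\Omega\subset\{z\mid|z|\le1,\ \mathrm{Re}(z)\ge\mu\}$ be compact. Then $E_m(\Omega)^2\le(1+\mu)^{1-m}$.
\end{proposition}

\begin{proof}
Let $P(t)=1+t+t^2$. We have $|P(e^{i\theta})|=|1+2\cos\theta|\le1$ when $\cos\theta\le0$, and $|P(is)|^2=1-s^2+s^4\le1$ for $s\in[-1,1]$. Hence $|P|\le1$ on the half disk $\{|t|\le1,\ \mathrm{Re}(t)\le0\}$, which contains $\mu-z$ for all $z\in\Omega$. Now take $\psi(z)=(P(\mu-z)/P(\mu))^{\lfloor m/2\rfloor}$, and note that $P(\mu)\ge1+\mu$.
\end{proof}

\subsection{Anti-Concentration}\label{sub:prob}
Inequalities that compare a Gaussian polynomial with its gradient, and the rotation used in the next proof, are due to Kane \cite{kane}. We combine the rotation with the standard proof of Kolmogorov's weak type inequality, which allows complex coefficients and gives a bound linear in the degree.

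\begin{proposition}\label{prop:anti}
Let $F$ be a nonzero homogeneous polynomial of degree $k\ge1$ on $\mathbb C^n$, and let $\bm w$ be a Gaussian vector. Then, for all $t>0$,
\[\Prob\big[\|\nabla F(\bm w)\|\ge t|F(\bm w)|\big]\le 17k/t.\]
\end{proposition}

\begin{proof}
Let $\bm w'$ be an independent copy of $\bm w$, and let $f(\theta)=F(\bm w\cos\theta+\bm w'\sin\theta)$. Then $f(\theta)=e^{-ik\theta}p(\zeta)$, where $\zeta=e^{2i\theta}$ and $p\in\mathcal P_k$ is almost surely nonzero. Let $a_1,\ldots,a_k$ be the zeros of $p$, with $a_j=\infty$ for any that are missing, and set
\[h_1(\zeta)=\sum_{|a_j|\ge1}\frac{1+\zeta/a_j}{1-\zeta/a_j},\qquad h_2(\zeta)=\sum_{|a_j|<1}\frac{1+a_j\zeta}{1-a_j\zeta}.\]
Both functions have non-negative real part in the unit disk, $h_1(0)+h_2(0)=k$, and
\[\frac{f'(\theta)}{f(\theta)}=i\Big(\frac{2\zeta p'(\zeta)}{p(\zeta)}-k\Big)=i\big(h_2(\overline\zeta)-h_1(\zeta)\big).\]
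For $s>0$, the rational function $h_j/(h_j+s)$ is bounded in the disk. Its real part is non-negative, and is at least $1/2$ wherever $|h_j|\ge s$. By the mean value property, $|h_j|\ge s$ on at most a fraction $2h_j(0)/s$ of the unit circle. Taking $s=t/4$, we find that $|f'|\ge\frac t2|f|$ for at most a fraction $8k/t$ of the angles $\theta$.

For each $\theta$, the pair $(f(\theta),f'(\theta))$ has the same distribution as $(F(\bm w),\nabla F(\bm w)^T\bm w')$. Averaging over $\theta$ gives
\[\Prob\big[|\nabla F(\bm w)^T\bm w'|\ge\tfrac t2|F(\bm w)|\big]\le8k/t.\]
For fixed $\bm v\in\mathbb C^n$, we have $\Prob[|\bm v^T\bm w'|\ge\|\bm v\|/2]\ge0.479$. In the complex case this probability is at least $e^{-1/4}$. In the real case, one of $\mathrm{Re}(\bm v)$ and $\mathrm{Im}(\bm v)$ has norm at least $\|\bm v\|/\sqrt2$, and a standard normal variable exceeds $1/\sqrt2$ in modulus with probability greater than $0.479$. Conditioning on $\bm w$ and noting that $8/0.479<17$ gives the result.
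\end{proof}

\begin{corollary}\label{cor:gradient}
Let $0<\delta<1$. With probability at least $1-\delta/2$,
\[\|\phi_m(A)^2\bm x\|\le\frac{204\,m}{\delta}|\sigma_m|.\]
\end{corollary}

\begin{proof}
By Proposition \ref{prop:gradient},
\[\frac{\phi_m(A)^2\bm x}{\sigma_m}=\frac{\nabla\Delta_{m+1}^{(0)}}{\Delta_{m+1}^{(0)}}-\frac{\nabla\Delta_m^{(2)}}{\Delta_m^{(2)}}.\]
Apply Proposition \ref{prop:anti} to each term with $t=102m/\delta$. The two failure probabilities sum to at most $17(2m+1)/t\le\delta/2$.
\end{proof}

\section{The Error for an Arbitrary Matrix}\label{sec:general}

In this section we make no assumption on the eigenvectors of $A$. Instead, we consider a compact set $\Omega\supset\Lambda(A)$ and a constant $K$ such that
\begin{equation}\label{ineq:resolvent}
\|R(z)\|\le\frac{K}{d(z,\Omega)}\qquad\text{for all }z\notin\Omega.
\end{equation}
Every matrix satisfies this with $\Omega=W(A)$ and $K=1$. By Cauchy's formula, it also holds with $K=\mathrm{diam}(\Omega)/(2\epsilon)$ for any convex $\Omega$ that contains the pseudospectrum $\{z\mid\|R(z)\|>1/\epsilon\}$. We prove an upper bound for CGS when $\Omega$ is convex (Subsection \ref{sub:upper}), and then show that it extends neither to BiCG nor to non-convex sets (Subsection \ref{sub:lower}).

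\subsection{Estimating the Error of CGS}\label{sub:upper}

The first lemma is deterministic. It bounds the effect of $\phi_m$ by that of $\phi_m^2$.

\begin{lemma}\label{lm:reflect}
Let $\phi_m$ satisfy Equation \ref{eqn:bicg}, and let $G_j(\zeta)=\bm c^*R(\zeta)\phi_m(A)^j\bm b$ for $j=0,1,2$. If a line $\ell$ strictly separates a point $z$ from $\Lambda(A)$, then
\[|G_1(z)|^2\le\frac1{4\pi d(z,\ell)}\int_\ell|G_0(\zeta)|\,|G_2(\zeta)|\,|d\zeta|.\]
\end{lemma}

\begin{proof}
The polynomial $q(\zeta,t)=(\phi_m(\zeta)-\phi_m(t))/(\zeta-t)$ has degree at most $m-1$ in each variable, and $\phi_m(\zeta)R(\zeta)-R(\zeta)\phi_m(A)=q(\zeta,A)$. Therefore, by Equation \ref{eqn:bicg},
\[Q:=\phi_mG_0-G_1\in\mathcal P_{m-1}\qquad\text{and}\qquad\phi_mG_1-G_2=\bm c^*q(\zeta,A)\phi_m(A)\bm b=0.\]
Expanding $R(\zeta)$ at infinity, Equation \ref{eqn:bicg} also gives $G_1(\zeta)=O(|\zeta|^{-m-1})$.

Let $\zeta^\#$ be the reflection of $\zeta$ in $\ell$. The function $\overline{G_1(\zeta^\#)}$ is rational in $\zeta$, equals $\overline{G_1}$ on $\ell$, and has no poles in the closed half plane bounded by $\ell$ that contains $\Lambda(A)$. Its product with $Q$ is $O(|\zeta|^{-2})$. Closing the contour in that half plane gives $\int_\ell Q\overline{G_1}\,|d\zeta|=0$, since $d\zeta$ is a constant multiple of $|d\zeta|$ on a line. Hence
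\[\int_\ell|G_1|^2|d\zeta|=\int_\ell\phi_mG_0\overline{G_1}\,|d\zeta|\le\int_\ell|G_0|\,|\phi_mG_1|\,|d\zeta|=\int_\ell|G_0|\,|G_2|\,|d\zeta|.\]
In the other half plane, $G_1$ is analytic and vanishes at infinity. By Cauchy's formula and the Cauchy--Schwarz inequality,
\[|G_1(z)|^2\le\frac1{4\pi^2}\int_\ell\frac{|d\zeta|}{|\zeta-z|^2}\int_\ell|G_1|^2|d\zeta|=\frac1{4\pi d(z,\ell)}\int_\ell|G_1|^2|d\zeta|.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega$ be compact and convex, with diameter $D>0$ and $\rho=d(0,\Omega)>0$, and let $A\in\mathbb C^{n\times n}$ satisfy Inequality \ref{ineq:resolvent}. Let $\bm b\ne0$, $m\in\mathbb N$, $0<\delta<1$, and let $\bm c$ be a Gaussian vector. Then, with probability at least $1-\delta$,
\[\frac{\|\bm x-\xs\|}{\|\bm x\|}\le10^9\,\frac{m^{5/2}}{\delta^3}\Big(m^2+\frac D\rho\Big)^3\Big(\frac{K\|A\|}{\rho}\Big)^2E_m(\Omega)^2.\]
In particular, this holds with $\Omega=W(A)$ and $K=1$ for every non-scalar matrix with $0\notin W(A)$.
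\end{theorem}

\begin{proof}
We first bound $\sigma_m$ by a contour integral. Let $\eta=\min\{D/(16m^2),\rho/4\}$ and $\Gamma=\{z\mid d(z,\Omega)=2\eta\}$. This is a convex curve of length at most $\pi(D+4\eta)\le5\pi D/4$. It encloses $\Lambda(A)$ but not the origin, and $|z|\ge\rho/2$ on it. Let $\psi\in\mathcal Q_m$ attain $E_m(\Omega)$. By Proposition \ref{prop:gradient},
\[\sigma_m=\bm c^*\psi(A)A^{-1}\phi_m(A)\bm b=\frac1{2\pi i}\oint_\Gamma\frac{\psi(z)}zG_1(z)\,dz.\]
By Proposition \ref{prop:growth}, $|\psi|\le eE_m(\Omega)$ on $\Gamma$. Writing $\mathrm{avg}$ for the average with respect to arc length, and noting that $(5e/4)^2<12$, we obtain
\begin{equation}\label{ineq:contour}
|\sigma_m|^2\le12\frac{D^2}{\rho^2}E_m(\Omega)^2\operatorname*{avg}_{z\in\Gamma}|G_1(z)|^2.
\end{equation}

Next we bound this average. For $z\in\Gamma$, let $\ell_z$ be the perpendicular bisector of the segment from $z$ to its nearest point in $\Omega$. By convexity, $\ell_z$ separates $z$ from $\Omega$ and has distance $\eta$ from each. Let $\Pi_\zeta$ be the orthogonal projection onto $\mathcal K_{2m+1}(A,R(\zeta)\bm b)$. This subspace does not depend on $\bm c$ and contains $R(\zeta)\phi_m(A)^2\bm b$, so that
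\[|G_2(\zeta)|\le\|\Pi_\zeta\bm c\|\,\|R(\zeta)\|\,\|\phi_m(A)^2\bm b\|.\]
By Lemma \ref{lm:reflect},
\begin{equation}\label{ineq:Z}
\operatorname*{avg}_{z\in\Gamma}|G_1(z)|^2\le Z\,\|\phi_m(A)^2\bm b\|,
\end{equation}
where
\[Z=\operatorname*{avg}_{z\in\Gamma}\frac1{4\pi\eta}\int_{\ell_z}|G_0(\zeta)|\,\|\Pi_\zeta\bm c\|\,\|R(\zeta)\|\,|d\zeta|.\]
We have $\E|G_0(\zeta)|^2\le\|R(\zeta)\|^2\|\bm b\|^2$ and $\E\|\Pi_\zeta\bm c\|^2\le2m+1\le3m$. The orthogonal projection of $\Omega$ onto $\ell_z$ is an interval of length at most $D$, and a point $\zeta\in\ell_z$ at distance $s$ from this interval has $d(\zeta,\Omega)^2\ge\eta^2+s^2$. Therefore, by the Cauchy--Schwarz inequality, Inequality \ref{ineq:resolvent}, and $\eta\le D/16$,
\[\E Z\le\frac{\sqrt{3m}\,K^2\|\bm b\|}{4\pi\eta}\Big(\frac D{\eta^2}+\frac\pi\eta\Big)\le\frac{\sqrt m\,K^2D\|\bm b\|}{6\eta^3}.\]

By Markov's inequality, $Z\le2\E Z/\delta$ with probability at least $1-\delta/2$. On this event, Inequalities \ref{ineq:contour} and \ref{ineq:Z} and the relation $\bm b=A\bm x$ give
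\[|\sigma_m|^2\le\frac{4\sqrt m}\delta\Big(\frac D\eta\Big)^3\Big(\frac{K\|A\|}\rho\Big)^2E_m(\Omega)^2\,\|\bm x\|\,\|\phi_m(A)^2\bm x\|.\]
By Corollary \ref{cor:gradient}, $\|\phi_m(A)^2\bm x\|^2\le(204m/\delta)^2|\sigma_m|^2$ with probability at least $1-\delta/2$. When both events occur, we combine the two inequalities and cancel one factor of $\|\phi_m(A)^2\bm x\|$. The theorem follows, since $D/\eta\le16(m^2+D/\rho)$ and $4\cdot204^2\cdot16^3<10^9$.
\end{proof}

The smoothed methods inherit our estimates. With the standard weights, their residuals satisfy (see \cite{tfqmr,zhou})
\begin{equation}\label{ineq:smooth}
\|\bm r_m^{\mathrm{QMR}}\|\le\sqrt{m+1}\,\|\phi_m(A)\bm b\|,\qquad\|\bm r_{2m}^{\mathrm{TFQMR}}\|\le\sqrt{2m+1}\,\|\phi_m(A)^2\bm b\|.
\end{equation}

\begin{corollary}\label{cor:steps}
There is an absolute constant $C$ with the following property. Let $\mu=d(0,W(A))/\|A\|>0$ and $0<\epsilon,\delta<1$. Then, with probability at least $1-\delta$,
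\[\|\bm x-\xs\|\le\epsilon\|\bm x\|\quad\text{and}\quad\|\bm r_{2m}^{\mathrm{TFQMR}}\|\le\epsilon\|\bm b\|\qquad\text{for all }m\ge\frac C\mu\ln\frac2{\mu\epsilon\delta}.\]
\end{corollary}

\begin{proof}
A scalar system is solved in one step, so let $A$ be non-scalar. Multiplying the system by a constant, we may assume that $\|A\|=1$ and $\mathrm{Re}(z)\ge\mu$ on $W(A)$. Apply Theorem \ref{thm:main} at each step $m$ with failure probability $\delta/(2m^2)$. By Proposition \ref{prop:halfdisk} and a union bound, with probability at least $1-\delta$ the relative error of CGS is $O(\delta^{-3}\mu^{-5}m^{29/2}2^{-\mu m})$ for all $m$. By Inequality \ref{ineq:smooth} and $\|A^{-1}\|\le1/\mu$, the relative residual of TFQMR is at most $\sqrt{3m}/\mu$ times as large. Since $m^{15}2^{-\mu m/2}=O(\mu^{-15})$, both quantities are $O(\delta^{-3}\mu^{-21}2^{-\mu m/2})$, with an absolute implied constant.
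\end{proof}

For instance, if a family of preconditioned discretizations has $\mu$ bounded below, then the number of steps is bounded independently of the mesh.

\begin{remark}\label{rem:optimal}
The geometric rate in Theorem \ref{thm:main} cannot be improved. For convex $\Omega$, there is a $\gamma<1$ with $\gamma^m\le E_m(\Omega)\le3\gamma^m$ for all $m$ \cite{elman}, and so $E_m(\Omega)^2\le9E_{2m}(\Omega)$. For every normal $A$, there is an $\bm x\ne0$ with $\|\psi(A)\bm x\|\ge E_{2m}(\Lambda(A))\|\bm x\|$ for all $\psi\in\mathcal Q_{2m}$ \cite{gurvits}. Letting $\Lambda(A)$ fill out $\Omega$, we see that no choice of vector from $\mathcal K_{2m}(A,\bm b)$, the subspace that contains $\xs$, can guarantee a relative error below $E_{2m}(\Omega)$.
\end{remark}

\begin{remark}
The quotient $G_1/\phi_m$ is the error of a diagonal Pad\'e approximant to $G_0$. Convexity plays a related role in Gonchar's theorem that such approximants converge in certain domains if they are assumed to have no poles there \cite{gonchar}, and that theorem motivated Lemma \ref{lm:reflect}. Here nothing is assumed about the poles.
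\end{remark}

\subsection{Lower Bounds for BiCG and for Non-Convex Sets}\label{sub:lower}

Both lower bounds come from one family, for which $\phi_m$ can be found exactly. Let $n=m+1$ and $\tau>0$, and define the weighted shift $J$ by $J\bm e_k=\bm e_{k+1}$ for $k<m$, $J\bm e_m=\tau\bm e_n$, and $J\bm e_n=0$. Given a function $\Phi$ analytic on the closed unit disk, with $\Phi(0)=1$ and $\Phi'(0)\ne0$, set
\[A=\Phi(J),\qquad\bm b=\bm e_1,\qquad U(y)=\frac{\Phi(y)-1}y,\qquad g(y)=\tau\gamma_0+\sum_{k=1}^m\gamma_ky^k,\]
where $\gamma_k=\overline{c_{n-k}}$. Since $(\Phi-1)^k$ vanishes to order exactly $k$ at zero, the map $p\mapsto p(A)\bm b$ is a bijection from $\mathcal P_m$ to $\mathbb C^n$, and $\nu=n$. We will use that $\E|\gamma_k|\le1$ and $\Prob[|\gamma_k|<1/20]\le0.04$.

\begin{lemma}\label{lm:exact}
With probability one, $|\sigma_m|=1/|I_2|$ and $\|\phi_m(A)\bm b\|\ge\tau|I_1|/|I_2|$, where
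\[I_1=\Res_{y=0}\frac{\Phi'}{g\,y^nU^n}\qquad\text{and}\qquad I_2=\Res_{y=0}\frac{(\Phi')^2}{\Phi\,g\,y^nU^{2n}}.\]
\end{lemma}

\begin{proof}
If $f$ has Taylor coefficients $f_k$ at zero, then $f(J)\bm b=(f_0,\ldots,f_{m-1},\tau f_m)^T$, and so $\bm c^*f(J)\bm b=\Res_{y=0}\,gf/y^n$. Let $p\in\mathcal P_m$ be the polynomial with
\[p(\Phi(y))=\frac{\Phi'(y)}{g(y)U(y)^n}+O(y^n).\]
The last entry of $p(A)\bm b$ is $\tau I_1$. For any $f$ analytic at $1$, the substitution $z=\Phi(y)$ gives
\[\bm c^*f(A)p(A)\bm b=\Res_{y=0}\frac{f(\Phi)\Phi'}{(\Phi-1)^n}=\Res_{z=1}\frac{f(z)}{(z-1)^n}.\]
This vanishes for $f\in\mathcal P_{m-1}$, so $p=p(0)\phi_m$ because $\Delta_m^{(2)}\neq0$. Taking $f(z)=1/z$ gives $|p(0)\sigma_m|=1$. It remains to show that $|p(0)|=|I_2|$. The function $p(z)/(z(z-1)^n)$ is $O(|z|^{-2})$, so its residues sum to zero. The residue at $0$ is $(-1)^np(0)$, and by the same substitution the residue at $1$ is $I_2$.
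\end{proof}

\begin{theorem}\label{thm:bicg_lower}
Let $\Phi(y)=(3-2y)/(3+2y)$ and $\tau=10^{-7}$. Then $\|A-\frac{13}5I\|\le\frac{12}5$, and so $E_m(W(A))\le(12/13)^m$. However, for all sufficiently large $m$,
\[\Prob\big[\|\bm x-\xb\|\ge1.3^m\|\bm x\|\big]\ge0.9.\]
\end{theorem}

\begin{proof}
The function $\Phi$ maps the unit disk onto the disk with diameter $[\frac15,5]$, and $\|J\|\le1$. Von Neumann's inequality gives the norm bound, as well as $\|A\|,\|A^{-1}\|\le5$. By Markov's inequality and a union bound, with probability at least $0.9$,
\[|\gamma_0|\le10,\qquad\tfrac1{20}\le|\gamma_1|\le10,\qquad\sum_{k\ge2}2^{2-k}|\gamma_k|\le50.\]
Suppose that this holds, and let $r=1/4000$. For $r/2\le|y|\le r$,
\[|g(y)-\gamma_1y|\le10^{-6}+50|y|^2\le|y|/40\le|\gamma_1y|/2.\]
By Rouch\'e's theorem, $g$ has exactly one zero $y_0$ in $|y|\le r$. It is simple, and $0<|y_0|<r/2$ almost surely. On $|y|=r$ we have $r/40\le|g|\le15r$, so $|g'(y_0)|$ is bounded by an absolute constant. Also, $U(y)=-4/(3+2y)$ satisfies $1.33\le|U|\le1.34$ for $|y|\le r$.

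For $j=1,2$, the residue theorem writes $I_j$ as an integral over $|y|=r$ minus a residue at $y_0$. Up to absolute constants, the integral has modulus at most $(1.33^jr)^{-n}$, and the residue has modulus at least $(1.34^jr/2)^{-n}$. The residue therefore dominates, and, uniformly on our event,
\[\frac{|I_1|}{|I_2|}=(1+o(1))\frac{|\Phi(y_0)|}{|\Phi'(y_0)|}|U(y_0)|^n\ge\tfrac12\,1.33^n\]
for large $m$. By Lemma \ref{lm:exact}, the relative error is at least $\|\phi_m(A)\bm b\|/25\ge\tau\,1.33^n/50$.
\end{proof}

CGS is usually regarded as the less reliable of the two methods, because it squares the peaks of BiCG \cite{bicgstab}. In this example the reverse happens. The vector $\phi_m(A)\bm x$ is exponentially large while, by Theorem \ref{thm:main}, $\phi_m(A)^2\bm x$ is exponentially small.

\begin{theorem}\label{thm:convex_lower}
Let $\Phi(y)=(1+0.9y)^2$, $\tau=1300$, and $\Omega=\{\Phi(y)\mid|y|\le1\}$. Then $\|f(A)\|\le1300\max_\Omega|f|$ for every $f$ analytic near $\Omega$, and $E_m(\Omega)$ decays geometrically. However, for all sufficiently large $m$,
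\[\Prob\Big[\min\big\{\|\bm x-\xb\|,\|\bm x-\xs\|\big\}\ge1.06^m\|\bm x\|\Big]\ge0.9.\]
\end{theorem}

\begin{proof}
The matrix $J$ is similar to the unweighted shift through $\mathrm{diag}(1,\ldots,1,\tau)$, so the first claim follows from von Neumann's inequality. In particular, $\|\bm x\|\le100\tau$. The set $\Omega$ avoids the ray $(-\infty,0]$. By Runge's theorem, some polynomial equals one at zero and has modulus at most $1/2$ on $\Omega$, and its powers give the second claim.

With probability at least $0.9$,
\[|\gamma_0|\ge\tfrac1{20},\qquad\sum_{k\ge1}\big(\tfrac{20}{27}\big)^k|\gamma_k|\le60,\qquad\|\bm c\|^2\le100n.\]
On this event, $|g|\ge5$ on the disk $|y|\le\frac{20}{27}$. On the same disk, $|U(y)|=|1.8+0.81y|\ge1.2$ and $(\Phi')^2/\Phi=3.24$. On its boundary, $|yU^2|\ge\frac{20}{27}\cdot1.44=\frac{16}{15}$. Integrating over the boundary gives
\[|I_2|\le\frac{20}{27}\cdot\frac{3.24}5\Big(\frac{15}{16}\Big)^n\le\frac12\Big(\frac{15}{16}\Big)^n.\]
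By Proposition \ref{prop:gradient}, $\sigma_m=\bm c^*\phi_m(A)\bm x=\bm c^*\phi_m(A)^2\bm x$. By Lemma \ref{lm:exact}, both errors are therefore at least $|\sigma_m|/\|\bm c\|\ge(16/15)^n/(5\sqrt n)$, and $16/15>1.06$.
\end{proof}

\begin{remark}
The matrices of Theorem \ref{thm:convex_lower} satisfy every hypothesis of Theorem \ref{thm:main} except convexity, with $\Omega$ and $K=1300$ fixed. Their $\epsilon$-pseudospectra lie within $1300\epsilon$ of $\Omega$, so the pseudospectral bound for GMRES decays geometrically for a small fixed $\epsilon$. Both of our lower bounds concern a prescribed step, and do not exclude that an earlier iterate was accurate. In particular, we do not decide whether QMR satisfies a numerical range bound.
\end{remark}

\section{The Error for a Diagonalizable Matrix}\label{sec:diag}

The matrices of Subsection \ref{sub:lower} are defective. When $A$ has a well-conditioned eigenbasis, no convexity is needed and BiCG converges as well. The proof rests on an approximate minimum property that holds for every matrix: $\phi_m$ is nearly the best polynomial to apply to the error that it has itself produced.

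\begin{lemma}\label{lm:second}
Let $0<\delta<1$ and $M=500(m/\delta)^{3/2}$. With probability at least $1-\delta$,
\[\|\phi_m(A)^2\bm x\|\le M\min_{\psi\in\mathcal Q_m}\|\psi(A)\phi_m(A)\bm x\|.\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\mathcal K_{2m+1}(A,\bm x)$. By Proposition \ref{prop:gradient}, $|\sigma_m|\le\|\Pi\bm c\|\,\|\psi(A)\phi_m(A)\bm x\|$ for all $\psi\in\mathcal Q_m$. By Markov's inequality, $\|\Pi\bm c\|^2\le6m/\delta$ with probability at least $1-\delta/2$. Now apply Corollary \ref{cor:gradient}, and note that $204\sqrt6<500$.
\end{proof}

\begin{theorem}\label{thm:diag}
Let $A=V\Lambda V^{-1}$ be invertible, with $\Lambda$ diagonal. Let $\bm b\ne0$, $m\in\mathbb N$, $0<\delta<1$, $M=500(m/\delta)^{3/2}$, and let $\bm c$ be a Gaussian vector. Then, with probability at least $1-\delta$,
\begin{align*}
\|\bm x-\xb\|&\le M\kappa^2(V)E_m(\Lambda(A))\,\|\bm x\|,\\
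\|\bm x-\xs\|&\le M^2\kappa^2(V)E_m(\Lambda(A))^2\,\|\bm x\|.
\end{align*}
\end{theorem}

\begin{proof}
Scale $V$ so that $\|V^{-1}\|=1$ and $\|V\|=\kappa:=\kappa(V)$. Let $\bm\alpha=V^{-1}\bm x$ and $E=E_m(\Lambda(A))$. On the event of Lemma \ref{lm:second}, choosing the polynomial $\psi$ that attains $E$ gives
\begin{equation}\label{ineq:diag}
\|\phi_m(A)^2\bm x\|\le M\kappa E\,\|\phi_m(\Lambda)\bm\alpha\|.
\end{equation}
By the Cauchy--Schwarz inequality,
\[\|\phi_m(\Lambda)\bm\alpha\|^2=\sum_{j=1}^n|\alpha_j|\,|\phi_m(\Lambda_{jj})^2\alpha_j|\le\|\bm\alpha\|\,\|\phi_m(\Lambda)^2\bm\alpha\|\le\|\bm x\|\,\|\phi_m(A)^2\bm x\|.\]
Together, these give $\|\phi_m(\Lambda)\bm\alpha\|\le M\kappa E\|\bm x\|$. The bound for BiCG follows from $\phi_m(A)\bm x=V\phi_m(\Lambda)\bm\alpha$, and the bound for CGS follows from Inequality \ref{ineq:diag}.
\end{proof}

By Inequality \ref{ineq:smooth}, Theorem \ref{thm:diag} also bounds the residuals of QMR and TFQMR. The corresponding bound for GMRES contains only the first power of $\kappa(V)$, but here the second power is needed.

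\begin{example}\label{ex:kappa}
For $a\ge1$, let $A\bm e_1=a\bm e_2$, $A\bm e_2=a^{-1}\bm e_3$, $A\bm e_3=\bm e_1$, and $\bm x=\bm e_1$. This matrix is similar to a cyclic shift through $\mathrm{diag}(1,a,1)$, so we may take $\kappa(V)=a$. Equation \ref{eqn:bicg} gives $\phi_1(z)=1-a\xi z$, where $\xi=\overline{c_2}/\overline{c_3}$. The second entries of the BiCG and CGS errors are $-a^2\xi$ and $-2a^2\xi$. Since $|\xi|\ge1$ with probability $1/2$, both relative errors are at least $\kappa^2(V)$ with at least that probability.
\end{example}

\end{document}
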